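\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{Pseudo-Codewords and Zeta Functions of Cycle Codes\\ via Cyclic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koetter, Li, Vontobel and Walker showed that the unscaled pseudo-codewords of
a cycle code are the exponent vectors in the edge zeta function of its normal
graph, and that the Newton polyhedron of this function is the fundamental
cone. We give a short, self-contained proof. A single formula, made of cyclic
shifts, assigns a graph cover to each integer point of the cone that satisfies
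the parity checks. Both a codeword and the required cycles can be read off
from this cover.
\end{abstract}

\section{Introduction}

An iterative decoder for a low-density parity-check code sees the Tanner graph
only locally, so it is affected by the codewords of all finite covers of that
graph~\cite{KV03}. Given such a codeword, count for each bit the copies that
carry a one. The resulting vector is called an unscaled pseudo-codeword. For
cycle codes, in which every bit takes part in exactly two checks, Koetter, Li,
Vontobel and Walker~\cite{KLVW04} identified these vectors with the exponent
vectors of Hashimoto's edge zeta function~\cite{Has89}. They deduced that the
Newton polyhedron of this function is the fundamental cone of the code. The
purpose of this paper is to prove both statements in a simpler way.

The proof sketched in~\cite{KLVW04} lifts a backtrackless, tailless cycle to a
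simple cycle in a cover, by induction on its length. The inductive step
requires gluing covers, with a separate case when backtracking appears, and is
not written out. The argument also uses Euler's theorem and, for the cone, two
lemmas from~\cite{KV03}. In a later paper the same authors prove that, for any
parity-check matrix, the unscaled pseudo-codewords are the integer points of
the cone that satisfy the checks modulo two~\cite[Th.~4.4]{KLVW07}. There the
cover is built by a greedy algorithm that grows paths one node at a time,
updates a list at every node, and must be shown never to get
stuck~\cite[Th.~3.3]{KLVW07}.

We replace both constructions by one rule. Suppose that the entries of a
vector add up to $2m$ at some check. Number the corresponding $2m$ ones
consecutively, bit by bit, and attach the one numbered $r$ to copy $r \bmod m$
of the check. Each of these $m$ copies then sees exactly two ones, so the ones
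form a codeword. In a cycle code they also form disjoint cycles, and these
give the monomial. The converse directions are a single count. No walk has to
be lifted,\footnote{The lifting step of~\cite{KLVW04} can also be obtained
from the Hall--Stallings completion of a graph immersion to a finite
cover~\cite{Sta83}. That argument alone does not identify the cone.} and there
is no induction or algorithm to analyze.

The ingredients have a history. The numbering rule is the wrap-around rule of
McNaughton from scheduling theory~\cite{McN59}. At a single check, the
pairing it produces exists by the classical criterion for the degrees of a
loopless multigraph~\cite{Hak62}. The link between that criterion and closed
walks with forbidden transitions is due to Kotzig~\cite{Kot68}. Covers are
assembled one check at a time in~\cite{VK05,Ska10}, and the cover
of~\cite[Th.~3.3]{KLVW07} already has zero or two ones at each check. What we
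contribute is the closed formula~\eqref{eq:cover} and the resulting proof,
which uses none of these results.

Secs.~\ref{sec:codes}, \ref{sec:cone} and~\ref{sec:zeta} recall the
definitions of the graphs, the cone and the zeta function.
Sec.~\ref{sec:main} contains the theorem, its proof and its corollaries. Code~B
of~\cite{KLVW04} serves as a running example.

\section{Cycle Codes and Their Graphs}\label{sec:codes}

\begin{definition}
Let $H=(h_{ji})$ be a binary parity-check matrix with columns indexed by
$i\in\{1,\dots,n\}$, and put $I_j=\{i : h_{ji}=1\}$ for each row $j$. The
\emph{Tanner graph} $T(H)$ has a bit node $X_i$ for each column and a check
node $f_j$ for each row, with $X_i$ adjacent to $f_j$ when $i\in I_j$.
\end{definition}

\begin{definition}
The matrix $H$ defines a \emph{cycle code} if each column contains exactly two
ones. Its \emph{normal graph} $N$ then has the rows of $H$ as vertices, and
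has edges $e_1,\dots,e_n$, where $e_i$ joins the two rows $j$ with $i\in I_j$.
\end{definition}

Thus $N$ has no loops. Parallel edges are excluded in~\cite{KLVW04}, but we
may allow them.

\begin{example}[Code B]
Take $n=7$ and let $I_1,\dots,I_6$ be
\[
 \{1,2\},\quad \{2,3,4\},\quad \{1,3\},\quad \{4,5,7\},\quad \{5,6\},\quad
 \{6,7\}.
\]
The normal graph consists of the triangles $e_1,e_2,e_3$ and $e_5,e_6,e_7$,
together with the edge $e_4$ between them.
\end{example}

\section{Graph Covers and the Fundamental Cone}\label{sec:cone}

In a cover, the edges above a given edge form a perfect matching between the
copies of its two ends. Covers can therefore be described by permutations.

\begin{definition}
Let $M\ge1$ and $[M]=\{0,\dots,M-1\}$. An \emph{$M$-cover} of $T(H)$ is given
by a permutation $\sigma_{j,i}$ of $[M]$ for each $j$ and each $i\in I_j$. It
has bit nodes $X_{i,k}$ and check nodes $f_{j,t}$, where $k,t\in[M]$, and
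$X_{i,k}$ is adjacent to $f_{j,t}$ when $i\in I_j$ and $t=\sigma_{j,i}(k)$.
\end{definition}

For $i\in I_j$, each copy of $X_i$ is adjacent to exactly one copy of $f_j$,
and each copy of $f_j$ to exactly one copy of $X_i$. We identify a binary word
on a cover with the set of bit nodes that carry a one.

\begin{definition}\cite{KV03,KLVW04}
A \emph{codeword} of a cover is a set $S$ of bit nodes such that every check
node has an even number of neighbors in $S$. A vector $p\in\N_0^n$ is an
\emph{unscaled pseudo-codeword} if, for some $M$, some $M$-cover has a
codeword $S$ that contains exactly $p_i$ copies of $X_i$ for every $i$.
\end{definition}

\begin{definition}\cite{KV03,KLVW04}
The \emph{fundamental cone} $K(H)$ consists of the vectors $\omega\in\R^n$
with nonnegative entries such that
\[
 2\omega_i\le\sum_{l\in I_j}\omega_l
 \qquad\text{for all $j$ and all $i\in I_j$.}
\]
\end{definition}

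\section{The Edge Zeta Function}\label{sec:zeta}

\begin{definition}
A \emph{cycle} in $N$ is a closed walk of positive length; it may repeat
vertices and edges. We call a cycle $\Gamma$ with edges
$e_{i_1},\dots,e_{i_r}$ \emph{reduced} if it is backtrackless and tailless,
that is, if $i_s\ne i_{s+1}$ for all $s$ modulo $r$. It is \emph{primitive} if
it does not consist of two or more repetitions of a shorter cycle. Its
monomial is $g(\Gamma)=u_{i_1}\cdots u_{i_r}$.
\end{definition}

\begin{definition}\cite{Has89,ST96}
The \emph{edge zeta function} of $N$ is the formal power series
\[
 \zeta_N(u_1,\dots,u_n)=\prod_{[\Gamma]}\bigl(1-g(\Gamma)\bigr)^{-1},
\]
where $[\Gamma]$ runs over the primitive reduced cycles up to change of
starting point. Write $u^p=u_1^{p_1}\cdots u_n^{p_n}$. The \emph{Newton
polyhedron} of $\zeta_N$ is the convex hull of the vectors $p$ for which $u^p$
has nonzero coefficient.
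\end{definition}

\begin{remark}\label{rem:support}
Expanding the factors as geometric series causes no cancellation, and every
reduced cycle is a power of a primitive reduced cycle. Hence $u^p$ has nonzero
coefficient in $\zeta_N$ if and only if some finite, possibly empty, list of
reduced cycles traverses each edge $e_i$ exactly $p_i$ times in total.
\end{remark}

\section{Relating the Cone, the Covers and the Zeta Function}\label{sec:main}

The construction can be seen in full in the running example.

\begin{example}[Code B]
Let $p=(1,1,1,2,1,1,1)$. We look for a $2$-cover with the codeword
$S=\{X_{1,0},\dots,X_{7,0},X_{4,1}\}$. Checks $2$ and $4$ each have to receive
four members of $S$. We list these in order and attach them to the copies
$0,1,0,1$ of the check:
\[
\begin{array}{c|cccc}
 \text{copy} & 0 & 1 & 0 & 1\\ \hline
 \text{check } 2 & X_{2,0} & X_{3,0} & X_{4,0} & X_{4,1}\\
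 \text{check } 4 & X_{4,0} & X_{4,1} & X_{5,0} & X_{7,0}
\end{array}
\]
Every other check receives two members of $S$, and both go to its copy $0$.
Each check node now has zero or two neighbors in $S$. Following the
attachments from $X_{1,0}$ traces out the reduced cycle
$(e_1,e_2,e_4,e_5,e_6,e_7,e_4,e_3)$, whose monomial is $u^p$.
\end{example}

The equivalence of (a) and (b) below is the main theorem of~\cite{KLVW04}.

\begin{theorem}\label{thm:main}
Let $H$ define a cycle code with normal graph $N$. For $p\in\N_0^n$ the
following are equivalent.
\begin{enumerate}
\item[(a)] The monomial $u^p$ has nonzero coefficient in $\zeta_N$.
\item[(b)] The vector $p$ is an unscaled pseudo-codeword.
\item[(c)] The vector $p$ lies in $K(H)$, and $\sum_{i\in I_j}p_i$ is even for
every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Each of (a) and (b) implies (c).} Fix $j$. Under (a), take cycles as in
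Rem.~\ref{rem:support}, and for each passage through $j$ list the pair of
indices of the two distinct edges used. Under (b), take a codeword $S$ giving
$p$, and for each copy of $f_j$ list the set of indices $i$ of its neighbors
$X_{i,k}\in S$. Either way we get a list of subsets of $I_j$ of even size in
which each $i\in I_j$ occurs $p_i$ times. The sum $\sum_{l\in I_j}p_l$ is the
total size of these sets, so it is even. It is at least $2p_i$, because each
of the $p_i$ sets containing $i$ has at least two elements.

\emph{(c) implies (b).} By (c), $m_j=\frac12\sum_{l\in I_j}p_l$ is an integer,
and $p_i\le m_j$ for $i\in I_j$. Choose $M\ge1$ at least as large as every
$p_i$ and $m_j$. For $i\in I_j$ put $s_{j,i}=\sum_{l\in I_j,\,l<i}p_l$, and
define a permutation of $[M]$ by
\begin{equation}\label{eq:cover}
 \sigma_{j,i}(k)=
 \begin{cases}
  (s_{j,i}+k)\bmod m_j & \text{if } k<m_j,\\
  k & \text{otherwise.}
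 \end{cases}
\end{equation}
In the resulting cover let $S=\{X_{i,k}:0\le k<p_i\}$. Fix $j$, and let
$X_{i,k}$ run over the members of $S$ with $i\in I_j$. Then $k<p_i\le m_j$,
and $s_{j,i}+k$ takes each of the values $0,1,\dots,2m_j-1$ exactly once. So
$f_{j,t}$ has two neighbors in $S$ if $t<m_j$, and none otherwise. Thus $S$ is
a codeword, which gives (b).

\emph{(c) implies (a).} Keep the same cover and the same $S$. Bit nodes have
degree two, so $S$ and its neighbors induce a $2$-regular graph, that is, a
disjoint union of simple cycles. Replacing $X_{i,k}$ by $e_i$ and $f_{j,t}$ by
$j$ turns these into cycles in $N$ that traverse each $e_i$ exactly $p_i$
times in total. They are reduced, since the two bit nodes next to a check node
are copies of different bits. Rem.~\ref{rem:support} gives (a).
\end{proof}

\begin{remark}
The equivalence of (b) and (c) did not use the assumption on the columns of
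$H$. The same lines therefore prove~\cite[Th.~4.4]{KLVW07} for every binary
parity-check matrix.
\end{remark}

\begin{corollary}
For a cycle code, $p\mapsto u^p$ is a bijection from the unscaled
pseudo-codewords to the monomials of $\zeta_N$, and the Newton polyhedron of
$\zeta_N$ equals $K(H)$.
\end{corollary}

\begin{proof}
The bijection restates the equivalence of (a) and (b). By (c), the Newton
polyhedron is contained in the convex set $K(H)$. Conversely, let
$\omega\in K(H)$. The set $Q=K(H)\cap[0,1]^n$ is bounded and is defined by
finitely many linear inequalities with integer coefficients, so it is the
convex hull of finitely many rational points. Choose a positive integer
$L\ge\max_i\omega_i$ such that $L$ times each of these points has even integer
entries. These multiples satisfy (c), and their convex hull $LQ$ contains
$\omega$.
\end{proof}

The corollary in~\cite{KLVW04} also describes a pseudo-codeword by a single
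cycle. This needs a connectivity hypothesis: in Code~B, no single cycle has
the edge counts of the codeword $(1,1,1,0,1,1,1)$. The hypothesis is automatic
if $N$ is connected and all $p_i$ are positive. We obtain the precise
statement by splicing cycles, as in Kotzig's theorem~\cite{Kot68}.

\begin{corollary}
Let $p\in\N_0^n$ be nonzero. Some reduced cycle $\Gamma$ has $g(\Gamma)=u^p$
if and only if $p$ is an unscaled pseudo-codeword and the edges $e_i$ with
$p_i>0$ form a connected subgraph of $N$.
\end{corollary}

\begin{proof}
Necessity follows from Rem.~\ref{rem:support} and Th.~\ref{thm:main}, since a
cycle is connected. For sufficiency, take a list of cycles as in
Rem.~\ref{rem:support} with as few members as possible. If it has more than
one member, then by connectivity two members $\Gamma,\Gamma'$ share a vertex.
Start both at this vertex. Let $a\ne b$ be the first and last edges of
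$\Gamma$, and $c\ne d$ those of $\Gamma'$. Then $\Gamma$ followed by $\Gamma'$
is reduced unless $b=c$ or $d=a$. In either of these cases $b\ne d$ and
$c\ne a$, so $\Gamma$ followed by the reverse of $\Gamma'$ is reduced. The
list can therefore be shortened, a contradiction.
\end{proof}

\end{document}
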